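\documentclass{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{booktabs}
\usepackage{hyperref}

\title{Almost Disjointness and $Q$-Space Cardinals without Ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{thm}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\DeclareMathOperator{\ran}{ran}
\newcommand{\cat}{{}^\frown}

\begin{document}\maketitle

\begin{abstract}
Rodrigues proved that, under the Generalized Continuum Hypothesis, for each
regular $\lambda>\omega_1$ some ccc extension satisfies
$\mathfrak{ap}=\omega_1$ and
$\mathfrak{at}=\mathfrak q_2=\mathfrak q_{2\frac12}=\mathfrak c=\lambda$.
Most of that proof is a rank analysis, adapted from work of Brendle, which
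shows that a witness to $\mathfrak{ap}=\omega_1$ survives each step of the
iteration.

We give a short proof without ranks. We iterate Laver forcings associated with
filters, and derive preservation from one covering property of almost disjoint
subtrees. We also give brief proofs of the ZFC equalities
$\mathfrak{adp}=\mathfrak{dp}$, $\mathfrak{adp}_2=\mathfrak{ap}$ and
$\mathfrak{at}=\mathfrak q_2$ from the same paper.
\end{abstract}

\section{Introduction}

The cardinals in this paper measure the failure of two kinds of separation: of
one family of countable sets from another, and of a subset of a space from its
complement. We use the terminology of \cite{BB,Rod}.

\begin{itemize}
\item We write $a\perp b$ when $a\cap b$ is finite. Families $\mathcal A$ and
$\mathcal B$ are \emph{orthogonal} when this holds for all $a\in\mathcal A$ and
$b\in\mathcal B$. An \emph{almost disjoint family} consists of infinite sets
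with pairwise finite intersections.

\item A set $D$ \emph{weakly separates} $(\mathcal A,\mathcal B)$ if it has
infinite intersection with each member of $\mathcal A$ and finite intersection
with each member of $\mathcal B$. If no such $D$ exists, we call the pair
\emph{inseparable}. The \emph{size} of the pair is $|\mathcal A\cup\mathcal B|$.

\item An \emph{$\omega$-tree} is a rooted tree $T$ of height $\omega$ whose
levels $T_n$ are finite. We put $T_{<n}=\bigcup_{m<n}T_m$. A \emph{subtree} is a
nonempty downward closed subset.

\item A \emph{$Q$-space} is a space all of whose subsets are $F_\sigma$, or
equivalently $G_\delta$.
\end{itemize}

These notions give the following cardinals.

\begin{itemize}
\item $\mathfrak{dp}$ is the least size of an inseparable orthogonal pair
$\mathcal A,\mathcal B\subseteq[\omega]^\omega$. Requiring almost disjointness of
$\mathcal A$, of $\mathcal B$, or of both gives $\mathfrak{adp}$,
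$\mathfrak{adp}_2$ and $\mathfrak{ap}$, respectively.

\item $\mathfrak{at}$ is the least size of an inseparable orthogonal pair of
almost disjoint families of subtrees of an $\omega$-tree.

\item $\mathfrak q_2$, $\mathfrak q_{2\frac12}$ and $\mathfrak q$ are the least
sizes of second-countable non-$Q$-spaces that are Hausdorff, Urysohn and
metrizable, respectively.
\end{itemize}

We have $\omega_1\leq\mathfrak{dp}\leq\mathfrak{ap}$ \cite{Bre}, and
$\mathfrak{ap}\leq\mathfrak{at}$ because $\omega$-trees are countable. Brendle
\cite{Bre} proved the consistency of $\mathfrak{ap}<\mathfrak q$. Banakh and
Bazylevych \cite{BB} asked whether $\mathfrak{ap}\leq\mathfrak q_2$, and whether
$\mathfrak{adp}$ equals $\mathfrak{dp}$ or $\mathfrak{ap}$. Rodrigues \cite{Rod}
introduced $\mathfrak{at}$ and $\mathfrak{adp}_2$, answered these questions, and
strengthened Brendle's result as follows.

\begin{thm}[{\cite[Theorem 33]{Rod}}]\label{thm:main}
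If the Generalized Continuum Hypothesis (GCH) holds and $\lambda>\omega_1$ is
regular, then some ccc poset forces
\[
\mathfrak{ap}=\omega_1<\mathfrak{at}=\mathfrak q_2=\mathfrak q_{2\frac12}
=\mathfrak c=\lambda.
\]
\end{thm}

Our main purpose is to give a simpler proof of this theorem. We keep the plan of
\cite{Bre,Rod}, which is to add weak separators with finite supports while
preserving a strong witness to $\mathfrak{ap}=\omega_1$. The difficulty lies in
preservation by a single iterand. In \cite[Lemmas 24 and 26--30]{Rod}, this
requires a transfinite rank, two recursive constructions of height functions,
and a case analysis along a branch of an auxiliary tree.

Two changes remove these steps. First, we add the separators by Laver forcing
with a filter. Conditions can then be glued together and pruned freely, and the
ground-model approximations to a name satisfy an exact one-step recursion.
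Second, we isolate the one fact about subtrees that is needed
(Lemma~\ref{lem:cover}): any uncountable sequence of sets in our filter has two
uncountable subsequences whose two intersections together cover a set in the
filter.

Laver forcing with a filter is a standard tool; see \cite{BH,HM}. Our
approximations are given by the familiar relation ``a stem favors a statement'',
which comes from the analysis of Hechler forcing begun by Baumgartner and Dordal
\cite{BD}. Brendle and Hru\v s\'ak \cite{BH} used it to reduce the preservation
of $\omega$-hitting families to a property of the filter. What we add is
Lemma~\ref{lem:cover} and the direct preservation argument built on it,
Lemma~\ref{lem:step}. No result of \cite{Rod} is assumed.

\subsection*{Summary of results}

The three theorems proved here are due to Rodrigues \cite{Rod}.

\begin{itemize}
\item Section~\ref{sec:adp} obtains $\mathfrak{adp}=\mathfrak{dp}$ and
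$\mathfrak{adp}_2=\mathfrak{ap}$ from one explicit map
(Theorem~\ref{thm:adp}). The later sections do not depend on it.

\item Section~\ref{sec:q} proves
$\mathfrak{ap}\leq\mathfrak{at}=\mathfrak q_2$ by a shortened form of the
original argument (Theorem~\ref{thm:q}).

\item Section~\ref{sec:model} contains the new proof of Theorem~\ref{thm:main}.
\end{itemize}

\section{On the variants of $\mathfrak{dp}$ and $\mathfrak{ap}$}\label{sec:adp}

The proof of the next theorem in \cite{Rod} rests on an almost disjoint
refinement theorem. No refinement is needed if we move from $\omega$ to the
countable set $2^{<\omega}$.

\begin{thm}\label{thm:adp}
$\mathfrak{adp}=\mathfrak{dp}$ and $\mathfrak{adp}_2=\mathfrak{ap}$.
\end{thm}

\begin{proof}
Let $\mathcal A,\mathcal B\subseteq[\omega]^\omega$ form an inseparable
orthogonal pair. Writing $\chi_a$ for the characteristic function of $a$,
replace each $a\in\mathcal A$ and each $b\in\mathcal B$ by
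\[
a^*=\{\chi_a\restriction n:n\in a\},\qquad b^+=\{s\in2^{<\omega}:|s|\in b\}.
\]
The new pair has the same size, and it is orthogonal since
$|a^*\cap b^+|=|a\cap b|$. If $D$ weakly separated it, then $\{|s|:s\in D\}$
would weakly separate $(\mathcal A,\mathcal B)$. The sets $a^*$ lie on distinct
branches, so they are almost disjoint. This gives
$\mathfrak{adp}\leq\mathfrak{dp}$. If $\mathcal B$ is almost disjoint, so are
the sets $b^+$, which gives $\mathfrak{ap}\leq\mathfrak{adp}_2$. The reverse
inequalities hold by definition.
\end{proof}

\section{On subtrees and $Q$-spaces}\label{sec:q}

Let $\mathfrak b\leq\mathfrak c$ be the least size of a subset of
$\omega^\omega$ that is unbounded under eventual domination $\leq^*$. By a
classical theorem of Rothberger (see \cite[Section 9]{vD}), some
$X\subseteq2^\omega$ of size $\mathfrak b$ has a subset $A$ that is not
$G_\delta$ in $X$. For any $D\subseteq 2^{<\omega}$, the reals with infinitely
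many initial segments in $D$ form a $G_\delta$ set. Hence the branches given by
$A$ and those given by $X\setminus A$ form an inseparable pair. Thus
\begin{equation}\label{eq:b}
\mathfrak q_2\leq\mathfrak q_{2\frac12}\leq\mathfrak b
\qquad\text{and}\qquad \mathfrak{at}\leq\mathfrak b.
\end{equation}

The following proof uses the ideas of \cite[Section 3]{Rod}. Only the inequality
$\mathfrak{at}\leq\mathfrak q_2$ is needed for Theorem~\ref{thm:main}.

\begin{thm}\label{thm:q}
$\mathfrak{at}=\mathfrak q_2$. In particular, $\mathfrak{ap}\leq\mathfrak q_2$.
\end{thm}

\begin{proof}
To prove $\mathfrak{at}\leq\mathfrak q_2$, let $X$ be a Hausdorff space with base
$\{U_i:i<\omega\}$ and $|X|<\mathfrak{at}$, and let $A\subseteq X$. For
$s\in2^{<\omega}$ and $x\in X$, put
\[
F_s=\bigcap_{s(i)=1}\overline{U_i}\ \cap\bigcap_{s(i)=0}(X\setminus U_i),
\qquad S_x=\{s\in 2^{<\omega}:x\in F_s\}.
\]
The subtree $S_x$ contains every initial segment of the characteristic function
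of $\{i:x\in U_i\}$, so it is infinite. If $x\neq y$, take $i$ with $x\in U_i$
and $y\notin\overline{U_i}$. Then $S_x$ and $S_y$ share no node of length greater
than $i$. So the trees $S_x$ are almost disjoint, and there is $D$ with
$A=\{x:D\not\perp S_x\}$. For $g\in\omega^\omega$, the set
\[
C_g=\bigcap_{n<\omega}\ \bigcup\{F_s:s\in D,\ n\leq|s|\leq g(n)\}
\]
is closed and contained in $A$, and it increases with $g$. Each $x\in A$ lies in
some $C_{g_x}$. By \eqref{eq:b}, one function $g$ eventually dominates all the
$g_x$. Then $A$ is the union of the countably many sets $C_h$ with $h$ a finite
modification of $g$. Hence $X$ is a $Q$-space.

To prove $\mathfrak q_2\leq\mathfrak{at}$, let $(\mathcal Y,\mathcal Z)$ be an
orthogonal pair of almost disjoint families of subtrees of an $\omega$-tree $T$,
of size less than $\mathfrak q_2$. By K\"onig's lemma we may shrink the members
of $\mathcal Y$ to infinite branches. Topologize $X=\mathcal Y\cup\mathcal Z$ by
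the basic sets $N_F=\{S\in X:S\cap F=\emptyset\}$, for finite $F\subseteq T$.
Distinct $S,S'\in X$ are disjoint on some level $T_n$. Their neighborhoods
$N_{T_n\setminus S}$ and $N_{T_n\setminus S'}$ are disjoint, because every member
of $X$ meets $T_n$. So $X$ is Hausdorff, and therefore a $Q$-space.

Write $\mathcal Y=\bigcup_n\mathcal Y_n$ with each $\mathcal Y_n$ closed, and let
$H_n\subseteq T$ be the union of the branches in $\mathcal Y_n$. For
$Z\in\mathcal Z$ and $n<\omega$, some finite $F\subseteq T\setminus Z$ meets
every branch in $\mathcal Y_n$. A branch through $u\in F$ meets $Z$ only below
$u$, so $H_n\cap Z\subseteq T_{<f_Z(n)}$ for some $f_Z(n)<\omega$. By
\eqref{eq:b}, one function $g$ eventually dominates all the $f_Z$. The set
$\bigcup_n(H_n\setminus T_{<g(n)})$ contains a tail of each branch in
$\mathcal Y$ and has finite intersection with each $Z\in\mathcal Z$.
\end{proof}

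\section{A model with $\mathfrak{ap}<\mathfrak q_2$}\label{sec:model}

Stronger conditions are smaller. We use the $\Delta$-system lemma and the basic
theory of finite-support ccc iterations, as presented in \cite{Kun}.

\subsection{Self-intertwined families}

Our witness to $\mathfrak{ap}=\omega_1$ is a symmetric form of Brendle's
intertwined pairs \cite{Bre}.

\begin{definition}
An almost disjoint family $\{a_\alpha:\alpha<\omega_1\}\subseteq[\omega]^\omega$,
indexed without repetitions, is \emph{self-intertwined} if, for every
$E\subseteq\omega$, the set
\[
E^\perp=\{\alpha<\omega_1:E\perp a_\alpha\}
\]
is countable or cocountable.
\end{definition}

Any partition of such a family into two uncountable parts is an inseparable pair.
So its existence implies $\mathfrak{ap}=\omega_1$.

\begin{lemma}\label{lem:exists}
If $\mathfrak c=\omega_1$, there is a self-intertwined family.
\end{lemma}

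\begin{proof}
List the subsets of $\omega$ as $(X_\xi:\xi<\omega_1)$, and let
$(a_n:n<\omega)$ partition $\omega$ into infinite sets. At a stage
$\alpha\geq\omega$, call a set \emph{$\alpha$-large} if it is not covered by a
finite set and finitely many $a_\beta$ with $\beta<\alpha$. The set $\omega$ is
$\alpha$-large. Let $(b_n)_{n<\omega}$ list $\{a_\beta:\beta<\alpha\}$. Let
$(C_n)_{n<\omega}$ list $\omega$ and the $\alpha$-large sets $X_\xi$ with
$\xi<\alpha$, each infinitely often. Choose $k_0<k_1<\cdots$ with
$k_n\in C_n\setminus(b_0\cup\dots\cup b_n)$, and put $a_\alpha=\{k_n:n<\omega\}$.

The resulting family is almost disjoint. If $X_\xi$ fails to be $\alpha$-large at
some stage $\alpha$, then $X_\xi\perp a_\gamma$ for all $\gamma\geq\alpha$.
Otherwise $X_\xi\not\perp a_\alpha$ for all infinite $\alpha>\xi$.
\end{proof}

\subsection{The filter and its forcing}

Fix an $\omega$-tree $T$ and an orthogonal pair $(\mathcal Y,\mathcal Z)$ of
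almost disjoint families of subtrees of $T$, with $\mathcal Y\neq\emptyset$. Put
\[
\mathcal F=\Bigl\{S\subseteq T:\ T\setminus S\subseteq T_{<m}\cup\bigcup\mathcal R
\text{ for some }m<\omega\text{ and some finite }\mathcal R\subseteq\mathcal Z\Bigr\}.
\]
Each $S\in\mathcal F$ contains all but finitely many nodes of each
$Y\in\mathcal Y$, so $\mathcal F$ is a proper filter. We say that a statement
holds for \emph{almost all} $t$ if the set of $t\in T$ satisfying it belongs to
$\mathcal F$.

\begin{lemma}\label{lem:cover}
Let $I$ be uncountable, and let $S_\alpha\in\mathcal F$ for $\alpha\in I$. There
are uncountable $J_0,J_1\subseteq I$ such that
\[
\bigcap_{\alpha\in J_0}S_\alpha\ \cup\bigcap_{\alpha\in J_1}S_\alpha\in\mathcal F.
\]
\end{lemma}

\begin{proof}
Let $m_\alpha$ and $\mathcal R_\alpha$ witness $S_\alpha\in\mathcal F$. After
shrinking $I$, all $m_\alpha$ equal one number $m$, and the $\mathcal R_\alpha$
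form a $\Delta$-system with root $\mathcal R$. The sets
$U_\alpha=\bigcup(\mathcal R_\alpha\setminus\mathcal R)$ are downward closed and
have pairwise finite intersections.

For each $n$, partition $I$ into finitely many classes according to the value of
$U_\alpha\cap T_n$. Only countably many indices lie in a countable class for some
$n$. Take two distinct indices $\alpha_0,\alpha_1$ that do not, and take $n\geq m$
with $U_{\alpha_0}\cap U_{\alpha_1}\cap T_n=\emptyset$. Let $J_i$ be the class of
$\alpha_i$ at level $n$. It is uncountable.

Suppose that $t\notin T_{<n}\cup\bigcup\mathcal R$, and let $u$ be the node of
$T_n$ below or equal to $t$. For some $i<2$ we have $u\notin U_{\alpha_i}$. For
every $\alpha\in J_i$ it follows that $u\notin U_\alpha$, hence
$t\notin U_\alpha$, hence $t\in S_\alpha$.
\end{proof}

We now recall Laver forcing with $\mathcal F$, keeping only the part of a
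condition that extends its stem. Here $T^{<\omega}$ is the set of all finite
sequences of nodes of $T$. The order of $T$ plays no role in the definition.

\begin{definition}
A condition in $\mathbb L(\mathcal F)$ is a set $p\subseteq T^{<\omega}$ with an
element $s_p$, its \emph{stem}, such that for every $s\in p$:
\begin{enumerate}[label=(\arabic*)]
\item $s$ extends $s_p$, and $s\restriction i\in p$ whenever $|s_p|\leq i\leq|s|$;
\item $s\cat t\in p$ for almost all $t$.
\end{enumerate}
The order is inclusion.
\end{definition}

If $s\in p$, then $p[s]=\{u\in p:s\subseteq u\}$ is an extension of $p$ with stem
$s$. The intersection of finitely many conditions with the same stem is a
condition, so $\mathbb L(\mathcal F)$ is $\sigma$-centered. Its size is at most
$\mathfrak c$.

\begin{lemma}\label{lem:separator}
$\mathbb L(\mathcal F)$ adds a set that weakly separates $(\mathcal Y,\mathcal Z)$.
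\end{lemma}

\begin{proof}
For a generic filter $G$, let $D=\bigcup_{p\in G}\ran s_p$. Given a condition $p$
and $Y\in\mathcal Y$, there are nodes $t\in Y$ of arbitrarily large height with
$s_p\cat t\in p$, and $p[s_p\cat t]$ forces $t\in\dot D$. Given $p$ and
$Z\in\mathcal Z$, delete from $p$ all sequences that have an entry in $Z$ after
the stem. What remains is a condition forcing $\dot D\cap Z\subseteq\ran s_p$.
The lemma follows by density.
\end{proof}

\subsection{Approximating a name}

Let $\dot E$ be an $\mathbb L(\mathcal F)$-name for a subset of $\omega$. For
$s\in T^{<\omega}$, define in the ground model
\[
E_s=\{\ell<\omega:\text{no condition with stem }s\text{ forces }\ell\notin\dot E\}.
\]
In the usual terminology, $\ell\in E_s$ says that $s$ favors $\ell\in\dot E$. We
need two standard properties of this relation.

\begin{lemma}\label{lem:favor}
For every $\ell<\omega$, every condition $p$ and every $s\in T^{<\omega}$:
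\begin{enumerate}[label=(\arabic*)]
\item $p\Vdash\ell\notin\dot E$ if and only if $\ell\notin E_u$ for all $u\in p$;
\item $\ell\notin E_s$ if and only if $\ell\notin E_{s\cat t}$ for almost all $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $p$ forces $\ell\notin\dot E$, so does $p[u]$ for each $u\in p$. Otherwise
some $q\leq p$ forces $\ell\in\dot E$. Then $s_q\in p$, and $\ell\in E_{s_q}$
because conditions with the same stem are compatible.

(2) If a condition with stem $s$ forces $\ell\notin\dot E$, apply (1) to it.
Conversely, suppose that $S\in\mathcal F$ and that for each $t\in S$ a condition
$p_t$ with stem $s\cat t$ forces $\ell\notin\dot E$. Then
$r=\{s\}\cup\bigcup_{t\in S}p_t$ is a condition with stem $s$. The extensions of
$r$ with a longer stem are dense below $r$, and each lies below some $p_t$. So
$r\Vdash\ell\notin\dot E$.
\end{proof}

\subsection{Preservation of self-intertwined families}

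Fix a self-intertwined family $\{a_\alpha:\alpha<\omega_1\}$ in the ground model.

\begin{lemma}\label{lem:step}
$\mathbb L(\mathcal F)$ preserves self-intertwined families.
\end{lemma}

\begin{proof}
Let $\dot E$ be a name for a subset of $\omega$. For $s\in T^{<\omega}$ and
$S\subseteq T$, put
\[
E(s,S)=\bigcup_{t\in S}E_{s\cat t},
\qquad
W_s=\{\alpha<\omega_1:a_\alpha\perp E(s,S)\text{ for some }S\in\mathcal F\}.
\]

We first show that each $W_s$ is countable or cocountable. Suppose that $W_s$ is
uncountable. Choose a witness $S_\alpha\in\mathcal F$ for each $\alpha\in W_s$,
take $J_0,J_1$ from Lemma~\ref{lem:cover}, and put
$S^i=\bigcap_{\alpha\in J_i}S_\alpha$. The set $E(s,S^i)^\perp$ contains $J_i$, so
it is cocountable. Since $S^0\cup S^1\in\mathcal F$, the set $W_s$ contains the
cocountable set
\[
E(s,S^0\cup S^1)^\perp=E(s,S^0)^\perp\cap E(s,S^1)^\perp.
\]

As $T^{<\omega}$ is countable, there is $\delta<\omega_1$ such that each $W_s$
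either contains $\omega_1\setminus\delta$ or is disjoint from it. We show that the
same is forced of $\dot E^\perp$. By density, it suffices to prove the following:
if $\alpha,\beta\in\omega_1\setminus\delta$, $k<\omega$ and
$p\Vdash\dot E\cap a_\beta\subseteq k$, then some $q\leq p$ forces
$\dot E\perp a_\alpha$.

By Lemma~\ref{lem:favor}(1), $E_u\cap a_\beta\subseteq k$ for all $u\in p$. Fix
$s\in p$. The set $\{t:s\cat t\in p\}$ witnesses $\beta\in W_s$, and therefore
$\alpha\in W_s$. Take $S\in\mathcal F$ such that $H=a_\alpha\cap E(s,S)$ is
finite. Lemma~\ref{lem:favor}(2) gives $E_s\subseteq E(s,S)$, so
$a_\alpha\cap E_s$ is finite. It also shows that each of the finitely many
$\ell\in H\setminus E_s$ lies outside $E_{s\cat t}$ for almost all $t$. Since
$a_\alpha\cap E_{s\cat t}\subseteq H$ for $t\in S$, we obtain
\begin{equation}\label{eq:decrease}
a_\alpha\cap E_{s\cat t}\subseteq E_s\quad\text{for almost all }t.
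\end{equation}
Now keep only the steps that satisfy this inclusion:
\[
q=\{s\in p:\ a_\alpha\cap E_{s\restriction(i+1)}\subseteq E_{s\restriction i}
\text{ whenever }|s_p|\leq i<|s|\}.
\]
Since \eqref{eq:decrease} holds for every $s\in p$, this is a condition below $p$.
Every $s\in q$ satisfies $a_\alpha\cap E_s\subseteq E_{s_p}$. By
Lemma~\ref{lem:favor}(1), $q$ forces that $\dot E\cap a_\alpha$ is contained in the
finite set $a_\alpha\cap E_{s_p}$.
\end{proof}

Limit stages are handled by the usual argument, as in \cite[Lemma 31]{Rod}.

\begin{lemma}\label{lem:limit}
Let $\mathbb P_\gamma$ be a finite-support iteration whose iterands are forced to
be ccc and to preserve self-intertwined families. Then $\mathbb P_\gamma$ preserves
self-intertwined families.
\end{lemma}

\begin{proof}
We use induction on $\gamma$. The successor step holds by hypothesis. At a limit of
uncountable cofinality, every subset of $\omega$ already appears at an earlier
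stage. So suppose that $\gamma$ has cofinality $\omega$. Let $G$ be generic, write
$G_\xi=G\cap\mathbb P_\xi$, and let $E=\dot E_G\subseteq\omega$ have uncountable
$E^\perp$. Supports are finite, so for some $\xi<\gamma$ the set
\[
I=\{\beta<\omega_1:\exists p\in G_\xi\ \exists k<\omega\ \
p\Vdash_{\mathbb P_\gamma}\dot E\cap a_\beta\subseteq k\}
\]
is uncountable. Both $I$ and
\[
E^*=\{\ell<\omega:\exists r\in\mathbb P_\gamma\ \
(r\restriction\xi\in G_\xi\text{ and }r\Vdash_{\mathbb P_\gamma}\ell\in\dot E)\}
\]
belong to $V[G_\xi]$. A condition $r$ with $r\restriction\xi\in G_\xi$ is compatible
with every $p\in G_\xi$, so $I\subseteq(E^*)^\perp$. By the induction hypothesis,
$(E^*)^\perp$ is cocountable. Since $E\subseteq E^*$, so is $E^\perp$.
\end{proof}

\subsection{The iteration}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By GCH, we have $\lambda^{<\lambda}=\lambda$, and Lemma~\ref{lem:exists} gives a
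self-intertwined family. Call $(T,\mathcal Y,\mathcal Z)$ a \emph{task} if $T$ is an
$\omega$-tree with underlying set $\omega$ and $(\mathcal Y,\mathcal Z)$ is an
orthogonal pair of almost disjoint families of subtrees of $T$, of size less than
$\lambda$, with $\mathcal Y\neq\emptyset$. A task is coded by a bounded subset of
$\lambda$, and being a task is absolute between a model and its ccc extensions.

We define a finite-support iteration $(\mathbb P_\xi:\xi\leq\lambda)$ with the
bookkeeping used for Martin's Axiom. List $\lambda\times\lambda$ as
$((\eta_\xi,\nu_\xi):\xi<\lambda)$ with $\eta_\xi\leq\xi$. Inductively, each
$\mathbb P_\eta$ is ccc and has a dense subset of size at most $\lambda$. Up to
equivalence, it then has at most $\lambda^{<\lambda}=\lambda$ nice names for subsets
of ordinals below $\lambda$, and we list these in length $\lambda$. At stage $\xi$,
evaluate the $\nu_\xi$-th name on the list for $\mathbb P_{\eta_\xi}$. If it codes a
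task, force with the corresponding $\mathbb L(\mathcal F)$, as computed in
$V[G_\xi]$. Otherwise force trivially. The count of names gives
$\mathfrak c\leq\lambda$ in $V[G_\xi]$, so this ccc iterand has size at most
$\lambda$, and the induction continues. The same count gives
$\mathfrak c\leq\lambda$ in $V[G_\lambda]$.

By the ccc and the regularity of $\lambda$, every task in $V[G_\lambda]$ has a code
in some $V[G_\eta]$ with $\eta<\lambda$. It is therefore treated at some stage, and
its pair is weakly separated by Lemma~\ref{lem:separator}. Pairs with
$\mathcal Y=\emptyset$ are weakly separated by $\emptyset$. So
$\lambda\leq\mathfrak{at}$ in $V[G_\lambda]$, and Theorem~\ref{thm:q} and
\eqref{eq:b} give
\[
\lambda\leq\mathfrak{at}\leq\mathfrak q_2\leq\mathfrak q_{2\frac12}
\leq\mathfrak b\leq\mathfrak c\leq\lambda.
\]
By Lemmas~\ref{lem:step} and~\ref{lem:limit}, the ground-model family is still
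self-intertwined in $V[G_\lambda]$. Hence $\mathfrak{ap}=\omega_1$ there.
\end{proof}

\section{Concluding remarks}

The table shows what takes the place of each part of the single-step preservation
proof in \cite{Rod}.

\begin{center}
\begin{tabular}{@{}ll@{}}
\toprule
\textbf{Step in \cite{Rod}} & \textbf{Replacement} \\
\midrule
Preparing a condition (Lemmas 24 and 27) & Not needed \\
Transfinite ranks (Definition 25, Lemma 26) & The sets $E_s$ (Lemma~\ref{lem:favor}) \\
Auxiliary branch and rank descent (Lemma 28) & Covering by two sets (Lemma~\ref{lem:cover}) \\
Second height-function recursion (Lemma 29) & Pruning by \eqref{eq:decrease} \\
\bottomrule
\end{tabular}
\end{center}

The preservation argument uses the tree structure only through
Lemma~\ref{lem:cover}. Thus Lemma~\ref{lem:step} holds for every free filter on a
countable set that has this covering property. The property can fail for the filter
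obtained from an arbitrary almost disjoint family. Indeed, split a self-intertwined
family into uncountable parts $\mathcal Y$ and $\mathcal Z$. The corresponding
forcing weakly separates them, so it does not preserve the family. This is why the
iteration can raise $\mathfrak{at}$ and leave $\mathfrak{ap}$ small.

\end{document}
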